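\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\rep}{\mathrm{Rep}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Oblivious Deletion Codes from Varshamov--Tenengolts Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Con and Li (2025) constructed explicit binary codes that correct $t$ oblivious deletions with redundancy $\sim 2t\log n$, encoding time $\tilde O(n)$ and decoding time $\tilde O(n^{t+1})$. Their proof calls on two deterministic document exchange protocols and on the prime number theorem. We give a short, self-contained proof that needs none of the three.
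\begin{itemize}
\item (Deterministic hash) A fixed list of $O(t^3\log n)$ weighted sums of the bits of a string, given by a single formula, determines the string after any $t$ deletions.
\item (Explicit oblivious) Fingerprinting this list proves the theorem of Con and Li in full. The code is systematic and its decoder never returns a wrong message.
\end{itemize}
The idea is to take Varshamov--Tenengolts sums over dyadic blocks, and to compare two strings at the coarsest scale where these sums disagree. At that scale, at most $4t$ blocks disagree.
\end{abstract}

\section{Introduction}

A deletion removes a bit from a transmitted word and leaves no mark of where the bit was. One deletion can be corrected with the Varshamov--Tenengolts (VT) sum $\sum_i i x_i$ \cite{VT65,Lev66}, and the proof takes a few lines. Efficient low-redundancy codes for several deletions have needed a good deal more.

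This paper concerns the \emph{oblivious model} \cite{GL20,CL25}. The encoder may flip private coins, and the adversary must choose which positions to delete without seeing them.

\begin{definition}[Oblivious deletion code]
A randomized encoder $\enc:\zo^n\to\zo^N$ and a decoder $\dec$ form a \emph{$t$ oblivious deletion code with error $\eps$} if
\[
\Pr[\dec(\tau(\enc(x)))\neq x]\le\eps
\]
for every message $x$ and every map $\tau$ that deletes a fixed set of at most $t$ positions. The \emph{redundancy} is $N-n$. The code is \emph{systematic} if $\enc(x)$ always begins with $x$.
\end{definition}

For constant $t$, Con and Li \cite{CL25} gave an explicit code with redundancy
\[
2t\log n+O_t\bigl((\log\log n)^2+\log(1/\eps)\bigr),
\]
encoding time $\tilde O(n)$ and decoding time $\tilde O(n^{t+1})$. They start from a deterministic hash of polylogarithmic length that already corrects $t$ deletions, and shorten it by reducing modulo a random prime. The shortening is easy to analyze. The difficulty lies in the starting hash, which they take from Belazzougui's document exchange protocol \cite{Bel15}. A second protocol, due to Cheng, Jin, Li and Wu \cite{CJLW22}, protects the shortened hash in transit.

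We show that plain weighted sums can take the place of this machinery. No synchronization patterns, periodicity lemmas, string matching or Reed--Solomon decoding are involved.

\subsection{Our results}

\paragraph*{A deterministic hash in one formula.}
Let $\cA$ be the collection of the $t(t+1)/2$ residue classes of integers whose modulus is at most $t$. For $x\in\zo^n$, define the integers
\begin{equation}\label{eq:hash}
S_{j,A,k}(x)=\sum_{i\in[n]\cap A}\left\lceil \frac{i}{2^j}\right\rceil^{k} i\,x_i
\qquad\bigl(0\le j\le\lceil\log n\rceil,\ \ A\in\cA,\ \ 0\le k<4t\bigr),
\end{equation}
and let $S(x)$ be the list of all of them.

\begin{restatable}{lemma}{lemhash}\label{lem:hash}
Let $n>t\ge1$. If distinct strings $x,y\in\zo^n$ have a common subsequence of length $n-t$, then $S(x)\ne S(y)$.
\end{restatable}

\paragraph*{Explicit oblivious deletion codes.}
From Lemma~\ref{lem:hash} we deduce the theorem of Con and Li, with $\log\log n$ in place of the $(\log\log n)^2$ in their statement.

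\begin{restatable}{theorem}{thmmain}\label{thm:main}
Fix $t\ge1$. For all sufficiently large $n$ and all $\eps\in(0,1)$, there is an explicit $t$ oblivious deletion code for $n$-bit messages with error $\eps$, redundancy
\[
2t\log n+O_t\bigl(\log\log n+\log(1/\eps)\bigr),
\]
encoding time $\tilde O(n)$ and decoding time $\tilde O(n^{t+1})$. The code is systematic, and after at most $t$ deletions the decoder returns either the correct message or $\perp$.
\end{restatable}

The one outside result in the proof is that the field $\F_{2^b}$ can be constructed efficiently.

\begin{remark}
Two variations cost a paragraph each. One more VT sum lowers the leading term to $(2t-1)\log n$ (Corollary~\ref{cor:vt}). Sampling the fingerprints in advance recovers Con and Li's randomized construction with leading term $(t+1)\log n$ (Corollary~\ref{cor:rand}).
\end{remark}

\subsection{Related work}

\paragraph*{Codes for a constant number of deletions.}
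Several constructions from 2026 match or improve the coefficient $2t$; see Table~\ref{tab:codes}. Gabrys, Singhvi and Yaakobi \cite{GSY26} reach $2t$ against adversarial edits, using conditional expectations and enumerative encoding. En Gad \cite{EnG26} reaches $2t-1$, and surveys concurrent work. Con, Gabrys, Singhvi and Yaakobi \cite{CGSY26} reach $t+\gamma$ against oblivious deletions, for any fixed $\gamma>0$, by way of list decoding. These three codes are not guaranteed to be systematic, and their encoding times are polynomials of large degree, so they do not imply Theorem~\ref{thm:main}. Our aim is a simpler proof with near-linear encoding, and we claim no new record for redundancy.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
Code & Redundancy & Encoding time & Model\\\hline
\cite{GSY26} & $\sim 2t\log n$ & $n^{O_t(1)}$ & Adversarial\\
\cite{EnG26} & $\sim (2t-1)\log n$ & $n^{O_t(1)}$ & Adversarial\\\hline
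\cite{CGSY26} & $\sim (t+\gamma)\log n$ & $n^{O_{t,\gamma}(1)}$ & Oblivious\\
\cite{CL25}, Theorem~\ref{thm:main} & $\sim 2t\log n$ & $\tilde O(n)$ & Oblivious\\
Corollary~\ref{cor:vt} & $\sim (2t-1)\log n$ & $\tilde O(n)$ & Oblivious
\end{tabular}
\caption{Some explicit codes for $t$ deletions, with $t$ and the error probability held constant.}
\label{tab:codes}
\end{table}

\paragraph*{Document exchange.}
Working through dyadic scales, and sending only a few parity checks of the block signatures at each scale, is the scheme of Irmak, Mihaylov and Suel \cite{IMS05}. Belazzougui \cite{Bel15} made it deterministic, with signatures built from deterministic samples of the blocks. Lemma~\ref{lem:hash} follows the same outline. It is shorter for two reasons: VT sums suffice as signatures, and we only have to tell two given strings apart, so there is no reconstruction algorithm to analyze.

\paragraph*{Generalized VT sums.}
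The alternating-sum argument below is a form of Levenshtein's argument for one deletion \cite{Lev66}. Splitting positions into residue classes is the standard treatment of a burst of deletions (see \cite{SWGY17}), and Sun and Ge \cite{SG25} use partitions to reduce several errors to bursts. VT sums of blocks appear in the multilayer codes of \cite{AVG17}. Sima and Bruck \cite{SB21a,SB21b} separate strings at small edit distance by power sums of the positions of suitable patterns. Their lemmas give another possible starting hash, by a longer route through non-periodic words and edit distances between indicator vectors. We have not seen the hash \eqref{eq:hash} elsewhere.

\paragraph*{Shortening a hash.}
The plan of fingerprinting a deterministic hash and decoding by exhaustive search is Con and Li's, and builds on the syndrome compression of Sima, Gabrys and Bruck \cite{SGB20}. We use the folklore polynomial fingerprint where they use primes. Protecting a hash by a second, repeated hash is also a standard device (see \cite{BGZ18}).

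\subsection{Organization}
Section~\ref{sec:overview} sketches the argument and Section~\ref{sec:prelims} sets up notation. Section~\ref{sec:hash} proves Lemma~\ref{lem:hash}, and Section~\ref{sec:explicit} proves Theorem~\ref{thm:main}. The two variations are in Section~\ref{sec:variations}.

\section{Technical Overview}\label{sec:overview}

Suppose the receiver holds a subsequence $z$ of the message $x$. About $n^t$ messages are consistent with $z$, and in the oblivious model this set does not depend on the encoder's coins. To single out $x$, the encoder could read $x$ as a polynomial and send a random field element together with the value of the polynomial there. But the polynomial has degree about $n$, so the field needs about $n^{t+1}$ elements, and the cost is $(2t+2)\log n$ bits. To reach $2t\log n$, we apply the fingerprint to a string of polylogarithmic length that still separates the candidates. This string is $S(x)$.

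To see why $S$ separates two candidates $x$ and $y$, consider a block of positions. Unless the block contains one of the at most $2t$ deleted positions, $y$ is a shift of $x$ on it, and VT sums along residue classes decide whether the two strings agree there. Now take the coarsest dyadic scale at which some block has different VT sums in $x$ and $y$. One scale up, all sums agree, so $x$ and $y$ coincide outside $2t$ blocks. At the chosen scale, then, the sums differ in at least one block and at most $4t$ blocks. The weights $\lceil i/2^j\rceil^k$ form a Vandermonde system in the block index, which detects every such difference.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, use $\circ$ for concatenation, and take logarithms in base $2$. The notation $\tilde O(\cdot)$ hides powers of $\log n$ and constants depending on $t$, but nothing depending on the error probability. The string $\rep(u)$ is $u$ with each bit written $t+1$ times.

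For $z\in\zo^{n-t}$, let $L(z)$ be the set of strings in $\zo^n$ that contain $z$ as a subsequence. We can list $L(z)$, with repetitions, by choosing the positions and values of $t$ inserted bits. Hence
\begin{equation}\label{eq:count}
|L(z)|\le 2^t\binom nt\le 2n^t.
\end{equation}

An irreducible polynomial of degree $b$ over $\F_2$ can be found deterministically in time polynomial in $b$ \cite{Sho90}. We may therefore identify $\zo^b$ with $\F_{2^b}$ and perform field operations in time polynomial in $b$.

\section{A deterministic hash from VT sums}\label{sec:hash}

Each of the $O(t^3\log n)$ sums in \eqref{eq:hash} lies between $0$ and $n^{4t+1}$. Writing them in binary with a common width, we regard $S(x)$ as a bit string of length
\[
\lambda=\lambda(n)=O(t^4\log^2 n).
\]
It can be computed in time $\tilde O(n)$ straight from the formula. We restate and prove its key property.

\lemhash*

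\begin{proof}
Let $z$ be the common subsequence. Choose $t$ positions whose deletion turns $x$ into $z$, and $t$ positions whose deletion turns $y$ into $z$. Call these at most $2t$ positions \emph{marked}. For an interval $I\subseteq[n]$ and a class $A\in\cA$, put
\[
\sigma(I,A)=\sum_{i\in I\cap A} i\,(x_i-y_i).
\]

\paragraph*{Unmarked intervals.}
We first show:
\begin{equation}\tag{$*$}\label{eq:star}
\text{if $I$ has no marked position and $\sigma(I,A)=0$ for all $A\in\cA$, then $x=y$ on $I$.}
\end{equation}
Since nothing is deleted inside $I$, there are $\alpha,\beta\in\{0,\dots,t\}$ with $x_i=z_{i-\alpha}$ and $y_i=z_{i-\beta}$ for all $i\in I$. If $\alpha=\beta$ we are done, so assume by symmetry that $s=\beta-\alpha>0$. Then $y_{i+s}=x_i$ whenever $i,i+s\in I$.

Let $A$ be a class modulo $s$ that meets $I$, and write $I\cap A=\{i_1<\dots<i_m\}$. The numbers $x_{i_1}-y_{i_1},\dots,x_{i_m}-y_{i_m}$ are the consecutive differences of the binary sequence
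\[
y_{i_1},\ x_{i_1},\ x_{i_2},\ \dots,\ x_{i_m},
\]
so the nonzero ones alternate between $+1$ and $-1$. Thus
\[
\sigma(I,A)=\pm(p_1-p_2+p_3-\cdots),
\]
where $p_1>p_2>\dots>0$ are the positions in $I\cap A$ at which $x$ and $y$ differ. Such an alternating sum is zero only if it is empty. This holds for every class modulo $s$, which proves \eqref{eq:star}.

\paragraph*{The coarsest scale.}
For $0\le j\le\lceil\log n\rceil$, the \emph{blocks of scale $j$} are the nonempty intervals
\[
I_{j,q}=\{i\in[n]:\lceil i/2^j\rceil=q\}.
\]
Take the largest $j$ for which $\sigma(I_{j,q},A)\neq0$ for some $q$ and some $A\in\cA$, and fix this $A$. Such a $j$ exists, because $x\ne y$ and the blocks of scale $0$ are single positions.

We claim that $x$ and $y$ differ on at most $4t$ blocks of scale $j$. If $j=\lceil\log n\rceil$, there is only one block. Otherwise all the sums at scale $j+1$ vanish. By \eqref{eq:star}, $x$ and $y$ then differ only on those blocks of scale $j+1$ that contain a marked position. There are at most $2t$ of these, and each consists of at most two blocks of scale $j$.

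\paragraph*{Power sums.}
The set $Q=\{q:\sigma(I_{j,q},A)\ne0\}$ therefore satisfies $1\le|Q|\le4t$. Grouping the terms of \eqref{eq:hash} by block gives
\[
S_{j,A,k}(x)-S_{j,A,k}(y)=\sum_{q\in Q}q^k\,\sigma(I_{j,q},A).
\]
The Vandermonde matrix $(q^k)_{0\le k<|Q|,\;q\in Q}$ is invertible, so the right side is nonzero for some $k<4t$.
\end{proof}

\section{Explicit oblivious deletion codes with redundancy \texorpdfstring{$\sim2t\log n$}{2t log n}}\label{sec:explicit}

We first treat the case in which the hash reaches the receiver intact.

\begin{lemma}\label{lem:finger}
Let $n>t$ and $\delta\in(0,1)$, and put
\[
b=\lceil\log(2\lambda n^t/\delta)\rceil,\qquad \ell=\min\{\lambda,2b\},
\]
where $\lambda=\lambda(n)$. There are a randomized hash $h:\zo^n\to\zo^\ell$ and a deterministic decoder $D$ with the following property. For every $x\in\zo^n$ and every subsequence $z$ of $x$ of length $n-t$, the output $D(z,h(x))$ is always $x$ or $\perp$, and it is $\perp$ with probability at most $\delta$. Computing $h$ takes time $\tilde O(n)$, and computing $D$ takes time $\tilde O(n^{t+1})$.
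\end{lemma}

\begin{proof}
Let $f_x\in\F_2[X]$ be the polynomial of degree less than $\lambda$ whose coefficients are the bits of $S(x)$.

\paragraph*{Encoding.}
If $\lambda\le2b$, let $h(x)=S(x)$. Otherwise choose $a\in\F_{2^b}$ uniformly at random and let $h(x)=(a,f_x(a))$.

\paragraph*{Decoding.}
Keep the strings $y\in L(z)$ that match the hash: those with $S(y)=S(x)$ in the first case, and those with $f_y(a)=f_x(a)$ in the second. If exactly one string remains, return it. Otherwise return $\perp$.

\paragraph*{Correctness.}
The string $x$ is always kept, so the output is $x$ or $\perp$. Every other $y\in L(z)$ has $S(y)\ne S(x)$ by Lemma~\ref{lem:hash}. In the first case, then, decoding never fails. In the second case, each such $f_x-f_y$ is a nonzero polynomial and has fewer than $\lambda$ roots. By \eqref{eq:count}, decoding fails for at most $2\lambda n^t\le\delta2^b$ values of $a$.

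\paragraph*{Runtime.}
The field is used only when $b<\lambda/2$, so constructing it and evaluating $f_y$ take polylogarithmic time. Hashing one string thus takes time $\tilde O(n)$, and the decoder hashes at most $2n^t$ strings.
\end{proof}

To obtain a code, we use the lemma twice: once for the message, and once for its hash.

\thmmain*

\begin{proof}
Let $(h,D)$ be given by Lemma~\ref{lem:finger} for length $n$ and $\delta=\eps/2$. Its hash length $\ell$ satisfies
\[
t<\ell\le\lambda(n)=O_t(\log^2n)\qquad\text{and}\qquad \ell\le2t\log n+O_t\bigl(\log\log n+\log(1/\eps)\bigr).
\]
Let $(h',D')$ be given by the same lemma for length $\ell$ and $\delta=\eps/2$. Since $\log\ell=O_t(\log\log n)$, its hash length is $\ell'=O_t(\log\log n+\log(1/\eps))$.

\paragraph*{Encoding.}
Compute $g=h(x)$ and then, with fresh coins, $g'=h'(g)$. The codeword is
\[
c=x\circ g\circ\rep(g').
\]
It is systematic, and its redundancy $\ell+(t+1)\ell'$ is as claimed.

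\paragraph*{Decoding.}
Let $w=\tau(c)$ be the received word. For $1\le i\le|c|-t$, the bit $w_i$ comes from one of the positions $i,\dots,i+t$ of $c$, and which one depends only on $\tau$. Consequently:
\begin{itemize}
\item $z=w_1\cdots w_{n-t}$ is a subsequence of $x$, determined by $x$ and $\tau$;
\item $z'=w_{n+1}\cdots w_{n+\ell-t}$ is a subsequence of $g$, determined by $g$ and $\tau$;
\item the $k$th bit of $g'$ equals $w_{n+\ell+(k-1)(t+1)+1}$, for $1\le k\le\ell'$.
\end{itemize}
The decoder reads off $g'$ and computes $\hat g=D'(z',g')$. It returns $\perp$ if $\hat g=\perp$, and $D(z,\hat g)$ otherwise.

\paragraph*{Correctness.}
Fix $x$ and $\tau$. Neither $D'$ nor $D$ ever returns a wrong string, so the output is $x$ or $\perp$. Conditioned on $g$, the string $z'$ is fixed and the coins of $h'$ are fresh, so $\Pr[D'(z',g')=\perp]\le\eps/2$. The string $z$ is fixed from the start, so $\Pr[D(z,g)=\perp]\le\eps/2$. If neither event occurs, the decoder returns $x$.

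\paragraph*{Runtime.}
Since $\ell$ is polylogarithmic in $n$, so are the running times of $h'$ and $D'$. The totals are dominated by $h$ and $D$, which take time $\tilde O(n)$ and $\tilde O(n^{t+1})$.
\end{proof}

\section{Two variations}\label{sec:variations}

The last proof accepts any first hash that has the decoding guarantee and running times of Lemma~\ref{lem:finger} and whose length satisfies $t<\ell=O_t(\log^2n)$. It yields redundancy $\ell+O_t(\log\log n+\log(1/\eps))$. We give two other choices for this hash, both with $\delta=\eps/2$.

\subsection{Explicit: \texorpdfstring{$\sim(2t-1)\log n$}{(2t-1) log n} redundancy}

A single VT sum shrinks the list of candidates by a factor of $n$ \cite{WZ18}. Song, Polyanskii, Cai and He \cite{SPCH22} used a similar step to lower the coefficient $4t$ to $4t-1$ for adversarial deletions.

\begin{corollary}\label{cor:vt}
Theorem~\ref{thm:main} holds with $(2t-1)\log n$ in place of $2t\log n$.
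\end{corollary}

\begin{proof}
Append $v(x)=\sum_i ix_i\bmod(n+1)$ to the hash of Lemma~\ref{lem:finger}, and let $D$ first discard every $y$ with $v(y)\ne v(x)$. By Levenshtein's theorem \cite{Lev66}, distinct strings in $\zo^n$ with a common subsequence of length $n-1$ have different values of $v$. Each $y\in L(z)$ has a subsequence of length $n-1$ that contains $z$, and there are at most $2n^{t-1}$ strings of length $n-1$ that contain $z$. So at most $2n^{t-1}$ candidates remain, and they depend only on $x$ and $z$. The proof of Lemma~\ref{lem:finger} now goes through with $b=\lceil\log(2\lambda n^{t-1}/\delta)\rceil$, and the hash has at most $\lceil\log(n+1)\rceil+2b$ bits.
\end{proof}

\subsection{Randomized: \texorpdfstring{$\sim(t+1)\log n$}{(t+1) log n} redundancy}

The next statement and its sampling argument are due to Con and Li \cite{CL25}. We only substitute our hash.

\begin{corollary}\label{cor:rand}
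Fix $t\ge1$ and $\eps\in(0,1)$. For large $n$, a randomized construction running in time $\tilde O(n/\eps)$ produces, with probability at least $1-2^{-8n}$, a code as in Theorem~\ref{thm:main} with $(t+1)\log n$ in place of $2t\log n$.
\end{corollary}

\begin{proof}
Take $b$ as in Lemma~\ref{lem:finger}, and let $K$ be the least power of two with $K\ge10n/\delta$. The construction draws independent uniform points $a_1,\dots,a_K\in\F_{2^{b+3}}$ and makes them public. The hash of $x$ is $(\kappa,f_x(a_\kappa))$ for a uniform $\kappa\in[K]$, and it is decoded as before. Its length is
\[
\log K+b+3=(t+1)\log n+O_t\bigl(\log\log n+\log(1/\eps)\bigr).
\]

For a fixed pair $(x,z)$, decoding fails for at most a $\delta/8$ fraction of the field. Put $m=\lceil\delta K\rceil\ge10n$. The probability that at least $m$ of the $K$ points cause failure is at most
\[
\binom Km(\delta/8)^m\le(e/8)^m\le2^{-10n}.
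\]
There are at most $2^{2n}$ pairs $(x,z)$. So with probability at least $1-2^{-8n}$, every pair fails for fewer than $\delta K$ values of $\kappa$.
\end{proof}

\end{document}
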